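\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.65cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mc}{\mathbf{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

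\title[Stationary Born-Infeld equations with charges and currents]{On the stationary Born-Infeld equations\\ with extended charges and currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stationary Maxwell-Born-Infeld system
\[
\dv D=\rho,\qquad \dv B=0,\qquad \curl E=0,\qquad \curl H=J\qquad\hbox{in }\RT,
\]
for smooth compactly supported sources, with no assumption of smallness or symmetry. We find the sharp condition for uniqueness. There is at most one solution of finite energy with $|D\times B|<1$, whereas for every $\eps>0$ some sources generate two smooth solutions with $|D\times B|\le 1+\eps$. When $\rho=0$, a bounded solution exists if and only if the supremum over all loops of the enclosed current per unit length is less than $1$, and it is then smooth and unique. When charges are added, we prove that below this critical current the solution can be continued until $\sup|D\times B|$ tends to $1$. This breakdown does occur for some sources, but never for a toroidal coil with an axisymmetric charge.
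\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Maxwell's theory, a charge density $\rho$ and a steady current density $J$ generate exactly one stationary field vanishing at infinity. It is given by the laws of Coulomb and of Biot and Savart, and its electric and magnetic parts do not interact. In order to give a finite energy to point charges, Born and Infeld \cite{BI} kept the field equations
\begin{equation}\label{eq:MBI}\tag{$\mathcal{MBI}$}
\dv D=\rho,\qquad \dv B=0,\qquad \curl E=0,\qquad \curl H=J\qquad\hbox{in }\RT,
\end{equation}
and replaced the relations $D=E$, $H=B$ by nonlinear ones. If Born's field strength is set equal to $1$, their Lagrangian density is $1-\cR$, where $\cR=\sqrt{1-|E|^2+|B|^2-(E\cdot B)^2}$, and
\begin{equation}\label{eq:lag}
D=\frac{E+(E\cdot B)B}{\cR},\qquad H=\frac{B-(E\cdot B)E}{\cR}.
\end{equation}
The energy density is $h-1$, where
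\[
h(D,B)=\max_E\,(E\cdot D+\cR)=\sqrt{1+|D|^2+|B|^2+|D\times B|^2}.
\]
We regard $Q=(D,B)$ and $P=(E,H)$ as $3\times2$ matrices. Then \eqref{eq:lag} is equivalent to
\begin{equation}\label{eq:law}
P=h'(Q).
\end{equation}

The problem we address is whether the sources still determine a field in this theory, and only one. Throughout the paper $\rho\in C_c^\infty(\RT)$, $J\in C_c^\infty(\RT;\RT)$ and $\dv J=0$.

\begin{definition}\label{def:sol}
A \emph{weak solution} is a measurable $Q=(D,B)$ such that $\irt (h(Q)-1)\,dx<\infty$ and \eqref{eq:MBI} holds in the sense of distributions, with $(E,H)$ given by \eqref{eq:law}. It is
\begin{itemize}
\item \emph{subsonic} if $|D\times B|<1$ a.e. in $\RT$;
\item \emph{strictly subsonic} if $Q\in W^{k,2}(\RT)$ for all $k$ and $|D\times B|<1$ everywhere.
\end{itemize}
\end{definition}

The terminology is borrowed from gas dynamics. The field $D\times B$ is the Poynting vector, and we shall see that $|D\times B|<1$ holds exactly where $|E|<1$.

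The electrostatic case $J=0$ has a rich theory. There the graph of the potential is a hypersurface of prescribed mean curvature in Minkowski space, as studied by Bartnik and Simon \cite{BS}. Bonheure, d'Avenia and Pomponio \cite{BDP} minimize the action on the closed convex set $\{|E|\le1\}$ and show that, for locally bounded charges of any size, the constraint is not active. Indeed a light ray in the graph would extend indefinitely, while the potential is bounded. We refer to \cite{BIMM,DFM} for recent results on unbounded charges.

Much less is known when $J\ne0$. Kiessling \cite{K} solved \eqref{eq:MBI} for small sources by a convergent power series. D'Avenia and Mederski \cite{DM} studied the electrostatic problem in an assigned magnetic field, and the magnetostatic problem for Lagrangians intermediate between those of Maxwell and of Born and Infeld. Purely electric and purely magnetic solutions are known to be unique, by convexity. In general, however, $h$ is not convex (see \cite{Br}) and the action is strongly indefinite. To our knowledge, uniqueness for the coupled system was open, and so was existence for large currents without symmetry, even when $\rho=0$.

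\medbreak

We show that the strategy of \cite{BDP} can be carried over to \eqref{eq:MBI} if the unknown is $P=(E,H)$. Let $\|P\|$ be the operator norm, and set
\[
F(P)=1-\sqrt{\det(\Id-P^TP)}=1-\sqrt{1-|E|^2-|H|^2+|E\times H|^2}.
\]
For $J=0$ this Lagrangian and its relation with spacelike submanifolds of codimension two appear in the work of Gibbons \cite{Gib}. It is convex on $\{\|P\|\le1\}$. We therefore consider the convex set
\[
\K=\{P=(E,H)\in L^2(\RT)\mid \curl E=0,\ \curl H=J,\ \|P\|\le1\hbox{ a.e.}\}
\]
and the functional
\[
I(P)=\irt F(P)\,dx-\irt\rho\phi\,dx,\qquad\hbox{where } E=-\n\phi,\quad\phi\in D^{1,2}(\RT).
\]
By Amp\`ere's law, $\K$ is empty if the current is too strong. The relevant quantity is
\[
\|J\|_*=\sup_\gamma\frac{\hbox{flux of $J$ through }\gamma}{\hbox{length of }\gamma},
\]
where $\gamma$ ranges over the closed piecewise smooth curves. Our first result, proved in Section \ref{se:relaxed}, concerns the relaxed problem.

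\begin{theorem}\label{th:relaxed}
If $\|J\|_*<1$, then $I$ has a unique minimizer in $\K$. For any $J$, if $Q$ is a subsonic weak solution, then $h'(Q)$ is the unique minimizer of $I$ in $\K$. In particular, \eqref{eq:MBI} has at most one subsonic weak solution.
\end{theorem}

The threshold $1$ for the Poynting vector is optimal. Beyond it, a Born-Infeld field is not determined by its sources (see Section \ref{se:two}).

\begin{theorem}\label{th:two}
For every $\eps>0$ there are $\rho$ and $J$, smooth and compactly supported, for which \eqref{eq:MBI} has two distinct smooth bounded solutions of finite energy, both satisfying $|D\times B|\le1+\eps$ in $\RT$.
\end{theorem}

We turn to existence, which is the subject of Sections \ref{se:estimate} and \ref{se:existence}. Without charges the answer is complete.

\begin{theorem}\label{th:magn}
Let $\rho=0$. Then \eqref{eq:MBI} has a bounded weak solution if and only if $\|J\|_*<1$. This solution is unique and strictly subsonic, and $E=D=0$.
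\end{theorem}

With both kinds of sources, the fields cannot blow up below the critical current as long as $|D\times B|$ stays away from $1$.

\begin{theorem}\label{th:coupled}
Given $\rho$ and $J$, let $\Lambda$ be the set of $(s,t)\in\R^2$ such that \eqref{eq:MBI} with sources $(s\rho,tJ)$ has a strictly subsonic solution $(D_{s,t},B_{s,t})$. Let $\Omega$ be the strip $\{(s,t)\mid |t|\,\|J\|_*<1\}$. Then
\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ is an open subset of $\Omega$;
\item $\Lambda$ contains every point of $\Omega$ with $s=0$ or $t=0$;
\item if $(s,t)\in\Lambda$ tends to a point of $\Omega\setminus\Lambda$, then $\|D_{s,t}\times B_{s,t}\|_\infty\to1$.
\end{enumerate}
\end{theorem}

In particular, any charge can be combined with a weak current, and any current with $\|J\|_*<1$ with a weak charge. In Section \ref{se:comments} we prove that $\Lambda=\Omega$ for toroidal coils with axisymmetric charges, and that $\Lambda\ne\Omega$ for some other sources. We do not obtain an explicit description of $\Lambda$ in general.

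The main step is an a priori bound on the fields. It is a quantitative form of the conflict, exploited in \cite{BDP}, between light rays and bounded potentials. For $\rho=0$ the problem is that of a maximal hypersurface in a stationary spacetime, and the bound is essentially Bartnik's gradient estimate \cite{Ba}. The condition $\|J\|_*<1$ then plays the role of the classical solvability condition for the prescribed mean curvature equation, see \cite{Giu}. In codimension two no single time function increases along all light rays, and we have to maximize over the direction of time as well. For spacelike graphs of higher codimension, and for versions of the formula \eqref{eq:logv} below, see \cite{LS,Li}.

\medbreak

As for notations, $C$ and $c$ are positive constants whose values may vary, $|P|$ is the Euclidean norm of a matrix, $\|\cdot\|_p$ is the norm of $L^p(\RT)$ and $D^{1,2}(\RT)=\{\psi\in L^6\mid\n\psi\in L^2\}$. Differential operators act on matrices column by column, and so does $\Pi$, the orthogonal projection of $L^2$ onto the divergence free fields.

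\section{The relaxed problem}\label{se:relaxed}

In this section we prove Theorem \ref{th:relaxed}, together with a uniform bound on the potentials.

\subsection{The constitutive law and the critical current}

Let $\cS=\{Q\mid |D\times B|<1\}$ and $\cO=\{P\mid\|P\|<1\}$.

\begin{lemma}\label{le:alg}
The functions $h$ and $F$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $P=h'(Q)$, then $|E\times H|=|D\times B|$. Moreover, the numbers $|E|$, $|H|$, $\|P\|$ and $|D\times B|$ are all less than $1$, all equal to $1$, or all greater than $1$.
\item The map $h':\cS\to\cO$ is a diffeomorphism, with inverse
\begin{equation}\label{eq:Fprime}
F'(P)=\sqrt{\det g}\;g^{-1}P,\qquad g=\Id-PP^T.
\end{equation}
\item On $\overline{\cO}$ the function $F$ is convex and $\frac12|P|^2\le F(P)\le|P|^2$. The Hessians $F''$ and $h''$ are positive definite on $\cO$ and on $\cS$ respectively.
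\end{enumerate}
\end{lemma}

\begin{proof}
Both functions are invariant under left and right multiplication by orthogonal matrices. So we may take $Q=(\sigma_1u_1,\sigma_2u_2)$, with $u_1,u_2$ orthonormal and $\sigma_a\ge0$. Then $P=(p_1u_1,p_2u_2)$, where
\[
p_1=\sigma_1\sqrt{\frac{1+\sigma_2^2}{1+\sigma_1^2}},\qquad
p_2=\sigma_2\sqrt{\frac{1+\sigma_1^2}{1+\sigma_2^2}},\qquad
1-p_a^2=\frac{1-\sigma_1^2\sigma_2^2}{1+\sigma_a^2}.
\]
This gives (i), since for any matrix $P$ the numbers $|E|$ and $|H|$ lie between the two singular values and $|E\times H|$ is their product. For $p_1,p_2<1$ these relations are inverted by $\sigma_1=p_1\sqrt{(1-p_2^2)/(1-p_1^2)}$ and the symmetric formula, which gives (ii).

The map $P\mapsto\Id-P^TP$ is concave for the order of symmetric matrices, and $\sqrt{\det}$ is concave and nondecreasing on the nonnegative $2\times2$ matrices. Hence $F$ is convex. The two bounds follow from $F=1-\sqrt{(1-p_1^2)(1-p_2^2)}$. Finally, by (ii), $F''$ is invertible and its inverse is $h''$.
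\end{proof}

In particular, $F$ is strictly convex along every segment of $\overline{\cO}$ which meets $\cO$.

The next lemma is a variant of the duality formula for Ma\~n\'e's critical value \cite{CIPP}.

\begin{lemma}\label{le:H0}
If $H\in L^\infty(\RT)$ and $\curl H=J$, then $\|H\|_\infty\ge\|J\|_*$. Conversely, for every $\kappa>\|J\|_*$ there is $H_0\in C_c^\infty(\RT;\RT)$ with $\curl H_0=J$ and $\|H_0\|_\infty\le\kappa$.
\end{lemma}

\begin{proof}
By the Poincar\'e lemma with compact supports, $J=\curl H_1$ for a smooth $H_1$ supported in some ball $\{|x|<R\}$. If $H$ is as in the statement, then $H=H_1+\n\psi$ with $\psi$ Lipschitz. Mollifying $\psi$, we get smooth fields with curl equal to $J$ and with norm at most $\|H\|_\infty+o(1)$. The first assertion follows from Stokes' theorem.

Now fix $k$ with $\|J\|_*<k<\kappa$, denote by $|\gamma|$ the length of a curve, and let
\[
u(x)=\inf\Big\{k|\gamma|-\int_\gamma H_1\ \Big|\ \gamma\hbox{ joins $0$ to $x$}\Big\}.
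\]
If we stop $\gamma$ at its last point in $\{|x|\le R\}$ and close it by a segment, we find $\int_\gamma H_1\le\|J\|_*|\gamma|+C$. Thus $u$ is finite and tends to $+\infty$ at infinity. Moreover $u(y)-u(x)\le k|x-y|-\int_{[x,y]}H_1$, so that $u$ is Lipschitz and $|H_1+\n u|\le k$ a.e. For $M>\max_{|x|\le R}u$, the function $\psi=\min\{u-M,0\}$ has compact support and $|H_1+\n\psi|\le k$ a.e. It remains to mollify $\psi$.
\end{proof}

\subsection{The minimizer and its relation with the solutions}

Fix $H_0\in C_c^\infty$ with $\curl H_0=J$, choosing $\kappa:=\|H_0\|_\infty<1$ whenever $\|J\|_*<1$, and let $P_0=(0,H_0)$. Each $P\in\K$ can be written uniquely as
\begin{equation}\label{eq:Psi}
P=P_0+\n\Psi,\qquad\Psi=(-\phi,\psi)\in D^{1,2}(\RT;\R^2).
\end{equation}
The map $\Psi$ is Lipschitz and belongs to $L^6$. As in \cite[Lemma 2.1]{BDP}, it follows that $\Psi$ vanishes at infinity and that $\|\Psi\|_\infty$ is controlled by $\|\n\Psi\|_2$ and $\|\n\Psi\|_\infty$.

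\begin{proposition}\label{pr:min}
Let $\|J\|_*<1$. Then $I$ has a unique minimizer $P$ in $\K$, and $\|P\|_2+\|\Psi\|_\infty$ is bounded in terms of $\|\rho\|_{6/5}$ and $\|H_0\|_2$ only.
\end{proposition}

\begin{proof}
The set $\K$ is closed and convex in $L^2$ and contains $P_0$. By Lemma \ref{le:alg}, $I$ is convex and continuous on $\K$, and
\[
I(P)\ge\tfrac12\|P\|_2^2-C\|\rho\|_{6/5}\|P\|_2,\qquad I(P_0)\le\|H_0\|_2^2.
\]
This yields a minimizer $P$ and the bound.

Since $F$ is constant on $\partial\cO$, uniqueness requires an argument. We use the one-sided variation of \cite{BDP}. For $P_t=(1-t)P+tP_0$, $0<t\le1$, minimality gives
\[
\irt\frac{F(P)-F(P_t)}{t}\,dx\le\irt\rho\phi\,dx.
\]
By convexity, the integrand is bounded below by $F(P)-F(P_0)\in L^1$. Let $p_1\ge p_2$ be the singular values of $P$. As $\|P_t\|\le1-t(1-\kappa)$, the integrand tends to $+\infty$ as $t\to0$ wherever $p_1=1>p_2$. By Fatou's lemma this happens only on a null set.

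Apply this to the midpoint of two minimizers, which is again a minimizer. At almost every point it either lies in $\cO$, or has $p_1=p_2=1$. In the first case the two minimizers agree a.e. by strict convexity of $F$. In the second case they agree because the midpoint maximizes $|P|^2$ on $\overline{\cO}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:relaxed}]
The first assertion is Proposition \ref{pr:min}. Let $Q$ be a subsonic weak solution and $P=h'(Q)$. We have $h(Q)-1\ge c\min\{|Q|,|Q|^2\}$ and $|P|\le C\min\{1,|Q|\}$. Hence $Q\in L^1+L^2$ and $P\in\K$.

Take $\tilde P=P_0+\n\tilde\Psi\in\K$. By cutoff and mollification, $\tilde\Psi-\Psi$ is the limit in $D^{1,2}$ of test functions whose gradients are uniformly bounded and converge a.e. Therefore
\[
\irt Q\cdot(\tilde P-P)\,dx=\irt\rho(\tilde\phi-\phi)\,dx.
\]
On the other hand $P\in\cO$ and $Q=F'(P)$ a.e., so that
\begin{equation}\label{eq:convex}
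F(\tilde P)\ge F(P)+Q\cdot(\tilde P-P),
\end{equation}
with strict inequality where $\tilde P\ne P$. After integration, $I(\tilde P)>I(P)$ unless $\tilde P=P$. Thus $P$ is the unique minimizer, and it determines $Q$.
\end{proof}

\section{An a priori bound on the fields}\label{se:estimate}

Our aim here is the following estimate.

\begin{proposition}\label{pr:apriori}
Assume that $\|H_0\|_\infty\le\kappa<1$ and let $\delta\in(0,1)$. Every strictly subsonic solution with $|D\times B|\le(1-\delta)^2$ satisfies $\|P\|\le1-c$ in $\RT$. The constant $c>0$ depends only on $\delta$, $\kappa$ and an upper bound for $\|\rho\|_{C^1}+\|\rho\|_{6/5}+\|H_0\|_{C^2}+\|H_0\|_2$.
\end{proposition}

In the whole section we fix such a solution, and constants depend only on these quantities. By Theorem \ref{th:relaxed} and Proposition \ref{pr:min}, we have $\|\Psi\|_\infty\le C$. Let $p_1\ge p_2$ be the singular values of $P$ and set
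\[
w_a=(1-p_a^2)^{-1/2},\qquad w=w_1,\qquad v=w_1w_2=(\det g)^{-1/2}.
\]
Since $p_2^2\le p_1p_2=|D\times B|$, we have $p_2\le1-\delta$. Hence $w_2\le C$ and $w\le v\le Cw$.

\subsection{The solution as a spacelike submanifold}

On $\RT\times\R^2$, with coordinates $(x,y)$, consider the metric of signature $(3,2)$
\[
\langle\ ,\ \rangle=|dx|^2-(dy^1+E\cdot dx)^2-(dy^2+H\cdot dx)^2,
\]
with connection $\bar\n$ and curvature $\bar R$. The fields $X_i=\partial_{x^i}-E_i\partial_{y^1}-H_i\partial_{y^2}$, together with $\partial_{y^1}$ and $\partial_{y^2}$, form an orthonormal frame, through which we identify vectors with elements of $\RT\times\R^2$. The only nonzero brackets are $[X_i,X_j]=-\sum_k\epsilon_{ijk}J_k\partial_{y^2}$. So, in this frame, the components of $\bar\n$ and $\bar R$ are bounded in terms of $\|J\|_{C^1}$.

The submanifold $\Sigma=\{y=0\}$ is spacelike, and its induced metric is the matrix $g$ of \eqref{eq:Fprime}. In the rest of this section $\n$ and $\Delta$ refer to $g$ and to the normal connection. Tangent vectors are measured by $g$, and normal vectors by the positive product $(\ ,\ )=-\langle\ ,\ \rangle$. We denote by $A$ the second fundamental form and by $\mc=\tr A$ the mean curvature vector.

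For $\theta\in\R^2$, the field $\xi_\theta=\theta^1\partial_{y^1}+\theta^2\partial_{y^2}$ is a Killing field. We call $T_\theta$ and $Z_\theta$ its tangential and normal parts along $\Sigma$.

At a given point, choose orthonormal bases $u_1,u_2,u_3$ of $\RT$ and $\theta_1,\theta_2$ of $\R^2$ such that $P\theta_a=p_au_a$. Then
\[
e_a=w_a(u_a,p_a\theta_a),\qquad e_3=(u_3,0),\qquad\nu_a=w_a(p_au_a,\theta_a)\qquad(a=1,2)
\]
are orthonormal bases of the tangent and of the normal space, and
\begin{equation}\label{eq:ZT}
Z_{\theta_a}=w_a\nu_a,\qquad T_{\theta_a}=-p_aw_ae_a.
\end{equation}
Thus the linear map $Z:\theta\mapsto Z_\theta$ has $|\det Z|=v$, and
\[
|\theta|\le|Z_\theta|\le w|\theta|,\qquad|T_\theta|\le|Z_\theta|.
\]

The components of $e_1$ and $\nu_1$ are $O(w)$, while those of $e_2,e_3,\nu_2$ and of $e_1\wedge\nu_1=(u_1,0)\wedge(0,\theta_1)$ are bounded. Hence the exterior product of any two of these five vectors is $O(w)$. Since $\bar\n\xi_\theta$ is skew, we deduce that
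\begin{equation}\label{eq:ambient}
|\langle\bar\n_{f_1}\xi_\theta,f_2\rangle|\le Cw|\theta|,\qquad|\bar R(f_1,f_2,f_3,f_4)|\le Cw^2
\end{equation}
for all $f_1,\dots,f_4\in\{e_1,e_2,e_3,\nu_1,\nu_2\}$.

\begin{lemma}\label{le:ineq}
For every unit vector $\theta\in\R^2$, setting $\psi_\theta=\theta\cdot\Psi$, we have
\begin{gather}
|\n\log v|+\big|\n\log|Z_\theta|\big|\le C(|A|+w),\label{eq:i1}\\
\Delta\log v\ge\frac\delta8|A|^2-Cw^2,\qquad\Delta\log|Z_\theta|\le3|A|^2+Cw^2,\label{eq:i2}\\
|\Delta\psi_\theta|\le Cw^2.\label{eq:i3}
\end{gather}
\end{lemma}

\begin{proof}
{\it Step 1: first derivatives.} From $\xi_\theta=T_\theta+Z_\theta$ we get
\begin{equation}\label{eq:dZ}
\n_{e_i}Z_\theta=(\bar\n_{e_i}\xi_\theta)^\perp-A(e_i,T_\theta),\qquad\hbox{whence}\qquad|\n Z_\theta|\le(|A|+Cw)|Z_\theta|.
\end{equation}
Consider the endomorphisms $M_i=(\n_{e_i}Z)Z^{-1}$ of the normal space, and write $A^b_{ij}=(A(e_i,e_j),\nu_b)$. By \eqref{eq:ZT}, \eqref{eq:ambient} and \eqref{eq:dZ},
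\begin{equation}\label{eq:M}
(M_i\nu_a,\nu_b)=p_aA^b_{ia}+O(w).
\end{equation}
Since $\n_{e_i}\log v=\tr M_i$, this proves \eqref{eq:i1}.

\medbreak
\noindent{\it Step 2: the mean curvature.} The field $T_\theta$ is dual, with respect to $g$, to the form $-P\theta\cdot dx$. By \eqref{eq:Fprime} and \eqref{eq:MBI},
\begin{equation}\label{eq:divT}
\dv_gT_\theta=-v\dv(Q\theta)=-v\rho\,\theta^1.
\end{equation}
The tangential divergence of a Killing field vanishes, so $\dv_gT_\theta+(\mc,Z_\theta)=0$. Hence $(\mc,Z_\theta)=v\rho\,\theta^1$. We differentiate this identity and use Step 1 and $|\n\rho|\le Cw$. As $Z$ is onto the normal space, we obtain
\begin{equation}\label{eq:mc}
|\mc|\le Cw,\qquad|\n\mc|\le Cw(|A|+w).
\end{equation}

\medbreak
\noindent{\it Step 3: second derivatives.} Differentiating \eqref{eq:dZ}, and using the equations of Killing and Codazzi, we get the Jacobi equation
\[
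\Delta Z_\theta=\sum_{i,j}\big(A(e_i,e_j),Z_\theta\big)A(e_i,e_j)-\sum_i\big(\bar R(Z_\theta,e_i)e_i\big)^\perp-\n_{T_\theta}\mc+(\bar\n_{\mc}\xi_\theta)^\perp.
\]
By \eqref{eq:ambient} and \eqref{eq:mc}, the last three terms are bounded by $Cw(|A|+w)|Z_\theta|$. Consequently
\[
\Delta\log|Z_\theta|\le\frac{(\Delta Z_\theta,Z_\theta)+|\n Z_\theta|^2}{|Z_\theta|^2}\le2|A|^2+Cw(|A|+w),
\]
which gives the second inequality in \eqref{eq:i2}. Next, $\Delta\log v=\tr\big((\Delta Z)Z^{-1}\big)-\sum_i\tr M_i^2$. By \eqref{eq:M} this reads
\begin{equation}\label{eq:logv}
\Delta\log v=|A|^2-\sum_i\Big(p_1^2(A^1_{i1})^2+2p_1p_2A^2_{i1}A^1_{i2}+p_2^2(A^2_{i2})^2\Big)+O\big(w|A|+w^2\big).
\end{equation}
Let $N=|A|^2-\sum_i(A^1_{i1})^2$, that is, the sum of all the $(A^a_{ij})^2$ with $(a,j)\ne(1,1)$. Since $p_1\le1$ and $p_2\le1-\delta$, we infer that
\[
\Delta\log v\ge\delta N-Cw(|A|+w).
\]
Now $A^1_{i1}=A^1_{1i}$ and $A^1_{11}=(\mc,\nu_1)-A^1_{22}-A^1_{33}$, so that $|A|^2\le4N+3|\mc|^2$. The first inequality in \eqref{eq:i2} follows from \eqref{eq:mc} and Young's inequality.

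\medbreak
\noindent{\it Step 4: the potentials.} The forms $dx^j$ belong to the coframe dual to our frame, so $\bar\n dx^j$ has bounded components. Therefore
\[
\Delta x^j=\sum_i\bar\n dx^j(e_i,e_i)+dx^j(\mc)=O(w^2).
\]
By \eqref{eq:Psi} and \eqref{eq:divT},
\[
\Delta\psi_\theta=v\rho\,\theta^1-\theta^2\Big(\sum_{i,j}g^{ij}\partial_iH_{0,j}+\sum_jH_{0,j}\Delta x^j\Big),
\]
and \eqref{eq:i3} follows because $|g^{ij}|\le w^2$.
\end{proof}

\subsection{The maximum principle}

Where $w$ is large, $\psi_{\theta_1}$ grows at a definite rate in the almost lightlike direction $u_1$. The vector $\theta_1$ depends on the point, so we treat $\theta$ as an independent variable and add a term which forces it to be close to $\pm\theta_1$.

\begin{proof}[Proof of Proposition \ref{pr:apriori}]
Let $\eps=\delta/48$, let $K\ge1$ be a constant to be chosen, and let $\theta^\perp$ be the rotation of $\theta$ by a right angle. For $x\in\RT$ and $|\theta|=1$, define
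\[
G(x,\theta)=\log v-\eps\log|Z_{\theta^\perp}|+K\psi_\theta.
\]
Since $G\ge(1-\eps)\log w-K\|\Psi\|_\infty$, it is enough to bound $G$ from above. As $G\to0$ when $|x|\to\infty$, we may assume that $G$ has a maximum point $(x,\theta)$. It then suffices to bound $w(x)$.

The inequality $G(x,\theta)\ge G(x,\theta_1)$ and \eqref{eq:ZT} give
\[
w\,|\theta^\perp\cdot\theta_1|\le|Z_{\theta^\perp}|\le w_2\exp\big(2K\|\Psi\|_\infty/\eps\big).
\]
Hence there is a constant $w_K$, depending also on $K$, such that $w(x)\ge w_K$ implies $p_1|\theta\cdot\theta_1|\ge(1+\kappa)/2$. Suppose that $w(x)\ge w_K$. Then, at $x$,
\[
|\n\psi_\theta|\ge|d\psi_\theta(e_1)|=w\,\big|p_1\,\theta\cdot\theta_1-P_0\theta\cdot u_1\big|\ge\frac{1-\kappa}2\,w.
\]
From $\n G=0$ and \eqref{eq:i1}, we obtain $Kw\le C(|A|+w)$. From $\Delta G\le0$, \eqref{eq:i2} and \eqref{eq:i3}, we obtain $\frac\delta{16}|A|^2\le CKw^2$. Together they give $K\le C\sqrt K$, with $C$ independent of $K$. We fix $K$ so large that this is false, and conclude that $w(x)<w_K$.
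\end{proof}

\section{Classical solutions below the critical current}\label{se:existence}

We now prove Theorems \ref{th:coupled} and \ref{th:magn}. Let $Q_{\rm M}$ be the Maxwell field of the sources, whose columns are the Coulomb field of $\rho$ and the Biot-Savart field of $J$. It belongs to $W^{k,2}$ for all $k$. The map
\[
\Phi(Q)=\Pi\,h'(Q)+(\Id-\Pi)Q
\]
is smooth from $W^{2,2}$ to itself and commutes with translations. For $Q\in W^{2,2}$, the system \eqref{eq:MBI} is equivalent to $\Phi(Q)=Q_{\rm M}$.

\begin{lemma}\label{le:linear}
Let $\cA(x)$ be symmetric endomorphisms of $\R^{3\times2}$, smooth in $x$ and bounded together with all their derivatives, such that $\cA\ge c\Id$. For every $k\ge0$, the operator $\Pi\cA$ is an isomorphism of $\Pi W^{k,2}$ and $\Pi\cA+\Id-\Pi$ is an isomorphism of $W^{k,2}$. The norms of the inverses are bounded in terms of $k$, $c$ and $\|\cA\|_{C^k}$.
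\end{lemma}

\begin{proof}
For the first operator, the case $k=0$ is the Lax-Milgram theorem. The general case follows by induction with difference quotients, which commute with $\Pi$. The second operator is triangular, with diagonal blocks $\Pi\cA$ and the identity.
\end{proof}

If $Q$ is a strictly subsonic solution, its values lie in a compact subset of $\cS$. So the lemma applies to $\cA=h''(Q)$, and $\Phi'(Q)$ is invertible.

\begin{proof}[Proof of Theorem \ref{th:coupled}]
{\it Proof of (i).} A strictly subsonic solution has $\|H\|_\infty<1$, so $\Lambda\subset\Omega$ by Lemma \ref{le:H0}. Near such a solution, $\Phi$ is a smooth diffeomorphism between open subsets of $W^{2,2}$. For nearby values of $(s,t)$, we thus get a solution $\tilde Q=\Phi^{-1}(\tilde Q_{\rm M})$ with values in $\cS$. For small $z\in\RT$ we have $\tilde Q(\cdot+z)=\Phi^{-1}(\tilde Q_{\rm M}(\cdot+z))$, which is a smooth function of $z$ with values in $W^{2,2}$. Hence $\tilde Q\in W^{k,2}$ for all $k$.

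\medbreak
\noindent{\it Proof of (iii).} Let $(s_j,t_j)\in\Lambda$ converge to $(s,t)\in\Omega$, and suppose that the corresponding solutions $Q_j$ satisfy $|D_j\times B_j|\le(1-\delta)^2$ for some $\delta\in(0,1)$. We have to show that $(s,t)\in\Lambda$. By Lemma \ref{le:H0}, we can choose $H_0$ so that $\|t_jH_0\|_\infty\le\kappa<1$ for $j$ large. By Propositions \ref{pr:min} and \ref{pr:apriori}, the fields $P_j=h'(Q_j)$ are bounded in $L^2$ and satisfy $\|P_j\|\le1-c$.

We claim that $\ell_j=\max|\n P_j|$ is bounded. Otherwise $\ell_j\to\infty$ along a subsequence. Let $x_j$ be a maximum point and $\hat P_j(x)=P_j(x_j+x/\ell_j)$, so that $|\n\hat P_j|\le|\n\hat P_j(0)|=1$. We have
\begin{equation}\label{eq:system}
\hat P_j=\hat P_{0,j}+\n\hat\Psi_j,\qquad\dv F'(\hat P_j)=(\hat\rho_j,0),
\end{equation}
where $\n\hat P_{0,j}$ and $\hat\rho_j$ tend to $0$ uniformly with all their derivatives. The first derivatives of $\hat\Psi_j$ solve a linear system in divergence form, whose coefficients $F''(\hat P_j)$ are uniformly Lipschitz and uniformly positive definite. By the Schauder estimates \cite[Chapter 5]{GM}, a subsequence of $\hat P_j$ converges in $C^\infty_{\rm loc}$. The limit is a gradient $\n\hat\Psi$ such that
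\[
\|\n\hat\Psi\|\le1-c,\qquad\dv F'(\n\hat\Psi)=0,\qquad|\n^2\hat\Psi(0)|=1.
\]
The graph of $\hat\Psi$ is therefore a complete spacelike submanifold, with zero mean curvature, of the flat space of signature $(3,2)$. By a theorem of Ishihara \cite{Ish}, every complete spacelike $n$-dimensional submanifold with zero mean curvature of the flat space of signature $(n,m)$ is totally geodesic. So $\hat\Psi$ is affine, a contradiction.

The claim and the same Schauder estimates, now without rescaling, show that all the derivatives of $P_j$ and of $Q_j=F'(P_j)$ are uniformly bounded. Moreover $Q_j$ is bounded in $L^2$. Differentiating the equation for $\Phi(Q_j)$ in $x$ and using Lemma \ref{le:linear}, we see that $Q_j$ is bounded in every $W^{k,2}$. A subsequence converges locally smoothly to a strictly subsonic solution with sources $(s\rho,tJ)$.

\medbreak
\noindent{\it Proof of (ii).} If $(s,0)\in\Lambda$, then $(D_{s,0},-B_{s,0})$ is a solution with the same sources, so $B_{s,0}=0$ by Theorem \ref{th:relaxed}. In the same way $D_{0,t}=0$. On each of the two axes we thus have $D\times B=0$. By (i) and (iii), $\Lambda$ is relatively open and closed in the intersection of $\Omega$ with that axis, and it contains the origin.
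\end{proof}

\begin{proof}[Proof of Theorem \ref{th:magn}]
If $\|J\|_*<1$, a strictly subsonic solution is provided by Theorem \ref{th:coupled}. Conversely, let $Q$ be any bounded weak solution with $\rho=0$. Then $D$ and $E$ belong to $L^2$, and they are orthogonal because $\dv D=0$ and $\curl E=0$. Since
\[
E\cdot D=\frac{|D|^2+|D\times B|^2}{h},
\]
we get $D=0$, and then $E=0$. So $Q$ is subsonic, and it is unique by Theorem \ref{th:relaxed}. Finally $H=B/\sqrt{1+|B|^2}$ satisfies $\|H\|_\infty<1$, and $\|J\|_*<1$ by Lemma \ref{le:H0}.
\end{proof}

\section{Two fields produced by the same sources}\label{se:two}

Here we prove Theorem \ref{th:two}. Observe that solutions are easy to produce if the sources are not prescribed. Take $E,B\in C_c^\infty$ with $\curl E=0$, $\dv B=0$ and $\cR>0$, define $D$ and $H$ by \eqref{eq:lag}, and let $\rho=\dv D$ and $J=\curl H$. We shall build a path of such solutions along which the energy becomes unstable, and find a second solution by bifurcation.

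We work with axisymmetric fields whose Poynting vector turns around the axis. In this class the system remains elliptic for $|D\times B|>1$. Its planar analogue without sources is the minimal surface system in $\R^4$, for which Lawson and Osserman \cite{LO} found non-uniqueness in the Dirichlet problem. The instability below is of the kind known for quadratic forms in which the determinant has a variable coefficient, see \cite{Z}.

\subsection{An unstable solution}

Let $(r,\vartheta,z)$ be cylindrical coordinates. We call a vector field \emph{poloidal} if it is invariant under all the rotations and reflections which fix the $z$-axis pointwise. Its values then lie in the meridian planes. Let $\Y^k$ be the space of pairs $q=(d,\beta)$ of poloidal divergence free fields in $W^{k,2}(\RT)$.

\begin{lemma}\label{le:unstable}
For every $\eps>0$ there is an analytic family $Q_\tau=(D_\tau,B)$, $\tau\in[0,1]$, of smooth poloidal solutions of \eqref{eq:MBI}, with sources depending on $\tau$, such that
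\begin{enumerate}[label=(\roman*)]
\item the $Q_\tau$ are supported in a fixed solid torus which does not meet the axis;
\item $D_0=0$ and $|D_\tau\times B|\le1+\eps/2$;
\item $\irt h''(Q_1)[q,q]\,dx<0$ for some $q\in\Y^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start in the plane, where we write $D\wedge B$ for the determinant of two vectors. If $D\perp B$, $|D|=|B|$ and $m=D\wedge B$, then $h=1+|m|$. For planar $q=(d,\beta)$, let $m'=d\wedge B+D\wedge\beta$. One checks that $Q\cdot q=\operatorname{sign}(m)\,m'$, so the first variation of $h$ is $\pm m'$. Differentiating $h^2=1+|Q|^2+m^2$ twice, we find
\begin{equation}\label{eq:planar}
h''(Q)[q,q]=\frac{|q|^2+2m\,d\wedge\beta}{1+|m|}.
\end{equation}

For $X\in\R^2$, let $\zeta(X)=X$ if $|X|\le1$ and $\zeta(X)=X/|X|^2$ if $|X|\ge1$, and let $\bar q=(\n^\perp\zeta^1,\n^\perp\zeta^2)\in L^2(\R^2)$. The map $\zeta$ is conformal inside the unit circle and anticonformal outside. Hence $2\,d\wedge\beta=|\bar q|^2$ inside and $2\,d\wedge\beta=-|\bar q|^2$ outside.

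Let $\mu=1+\eps/4$. Given $\chi\in C_c^\infty((0,1)\cup(1,\infty))$ with $0\le\chi\le1$, set
\[
\bar D=\sqrt\mu\,\operatorname{sign}(|X|-1)\,\chi(|X|)\frac X{|X|},\qquad\bar B=\sqrt\mu\,\chi(|X|)\frac{X^\perp}{|X|}.
\]
Then $\bar D$ is a gradient, $\bar B$ is divergence free, and $m=\mu\operatorname{sign}(|X|-1)\chi^2$. By \eqref{eq:planar} and dominated convergence, as $\chi\to1$ a.e.,
\[
\int_{\R^2}h''(\bar D,\bar B)[\bar q,\bar q]\,dX\to\frac{1-\mu}{1+\mu}\int_{\R^2}|\bar q|^2\,dX<0.
\]
We fix $\chi$ so that the integral is negative. We then replace $\zeta$ by a map in $C_c^\infty(\R^2)$ whose gradient is so close in $L^2$ that the integral remains negative.

To pass to $\RT$, take $\ell$ large and put $X=(r-\ell,z)$ in each meridian half-plane. Define the poloidal fields
\[
E=\bar D(X),\qquad B=\frac\ell r\,\bar B(X),\qquad q=\frac\ell r\,\bar q(X).
\]
We have $\curl E=0$, $\dv B=0$, $q\in\Y^0$, $E\cdot B=0$ and $|B|^2-|E|^2=O(1/\ell)$. Let $Q_\tau$ be the solution associated with $(\tau E,B)$, namely
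\[
D_\tau=\frac{\tau E}{\sqrt{1-\tau^2|E|^2+|B|^2}}.
\]
Then $|D_\tau\times B|\le\mu+O(1/\ell)$ and $Q_1=(\bar D,\bar B)+O(1/\ell)$. So $(2\pi\ell)^{-1}\irt h''(Q_1)[q,q]\,dx$ converges to the planar integral, and all the assertions hold for $\ell$ large.
\end{proof}

\subsection{The bifurcation}

For $q\in\Y^2$, consider
\[
\mathcal E_\tau(q)=\irt\big(h(Q_\tau+q)-h(Q_\tau)-h'(Q_\tau)\cdot q\big)\,dx.
\]
This functional is smooth in $(\tau,q)$, and its $L^2$ gradient is
\[
\Gamma_\tau(q)=\Pi\big(h'(Q_\tau+q)-h'(Q_\tau)\big)\in\Y^2.
\]
If $\Gamma_\tau(q)=0$, then $Q_\tau+q$ solves \eqref{eq:MBI} with the same sources as $Q_\tau$. The linearization at $q=0$ is $L_\tau=\Pi\,h''(Q_\tau)$, which is self-adjoint on $\Y^0$.

\begin{lemma}\label{le:fredholm}
For every $k\ge0$, $L_\tau$ is a Fredholm operator of index $0$ on $\Y^k$, and its kernel does not depend on $k$.
\end{lemma}

\begin{proof}
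We have $h=\sqrt{1+|Y|^2}$ with $Y=(D,B,D\times B)$, and the Hessian of $\sqrt{1+|Y|^2}$ is at least $h^{-3}\Id$. By the chain rule,
\begin{equation}\label{eq:split}
h''(Q)[q,q]=\cA(Q)[q,q]+2\,V\cdot(d\times\beta),\qquad\cA(Q)\ge h^{-3}\Id,\qquad V=\frac{D\times B}h.
\end{equation}
By Lemma \ref{le:linear} and symmetry, $\Pi\cA(Q_\tau)$ is an isomorphism of $\Y^k$. The remaining part of $L_\tau$ is the operator $q\mapsto\Pi(\beta\times V,V\times d)$. Here $V=\eta\,r e_\vartheta$, where $\eta=\eta(r,z)$ is smooth and supported in a disc $U$ whose closure lies in $\{r>0\}$.

Since $\beta$ is poloidal and divergence free, $r\beta\times e_\vartheta=\n f$ on $U$, for a function $f(r,z)$ with zero mean on $U$. Moreover $\|f\|_{W^{k+1,2}(U)}\le C\|\beta\|_{W^{k,2}}$, and
\[
\Pi(\beta\times V)=\Pi(\eta\n f)=-\Pi(f\n\eta).
\]
The same holds for $d$. The remaining part of $L_\tau$ is thus compact on $\Y^k$ and maps $\Y^k$ into $\Y^{k+1}$. Both assertions follow.
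\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
The values of $Q_0$ lie in a compact subset of $\cS$, so $L_0\ge c\Id$. On the other hand $L_1$ has a negative direction. Hence
\[
\tau_0=\inf\{\tau\in[0,1]\mid L_\tau\hbox{ has a negative direction}\}
\]
belongs to $(0,1)$. The operator $L_{\tau_0}$ is nonnegative and not invertible. By Lemma \ref{le:fredholm}, its kernel $\mathcal N$ is a nontrivial finite dimensional subspace of $\Y^2$. For $\tau$ close to $\tau_0$, the quadratic form of $L_\tau$ is positive definite on the $L^2$ orthogonal complement $\mathcal N^\perp$.

By the analytic Fredholm theorem, $L_\tau$ is invertible except at isolated values of $\tau$. So there are $\tau_-<\tau_0<\tau_+$, arbitrarily close to $\tau_0$, such that $L_{\tau_-}$ is positive definite, while $L_{\tau_+}$ is invertible and has a negative direction.

We perform a Lyapunov-Schmidt reduction. By Lemma \ref{le:fredholm}, $L_{\tau_0}$ is an isomorphism of $\Y^2\cap\mathcal N^\perp$. For $\tau$ close to $\tau_0$ and $a\in\mathcal N$ small, the implicit function theorem gives a smooth map $y(\tau,a)\in\Y^2\cap\mathcal N^\perp$ such that $y(\tau,0)=0$ and $\Gamma_\tau(a+y(\tau,a))\in\mathcal N$. The critical points of
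\[
f_\tau(a)=\mathcal E_\tau(a+y(\tau,a))
\]
yield zeros of $\Gamma_\tau$. The origin is always a critical point, and
\[
f_\tau''(0)[a,a]=\min_{y\in\mathcal N^\perp}\irt L_\tau(a+y)\cdot(a+y)\,dx.
\]
It is therefore nondegenerate for $\tau=\tau_\pm$, with Morse index zero for $\tau_-$ and positive for $\tau_+$.

Suppose that the origin were the only critical point of $f_\tau$ in a fixed closed ball, for all $\tau\in[\tau_-,\tau_+]$. Then its critical groups would not depend on $\tau$, by their homotopy invariance \cite[Chapter 8]{MW}, and the two Morse indices would be equal. Hence there are $\tau$ and $q\ne0$, with $q$ arbitrarily small in $\Y^2$, such that $\Gamma_\tau(q)=0$. The fields $Q_\tau$ and $Q_\tau+q$ are distinct bounded weak solutions with the same smooth compactly supported sources. Both satisfy $|D\times B|\le1+\eps$ if $q$ is small enough.

It remains to check that $q$, which belongs to $W^{2,2}\subset C^{0,1/2}$, is smooth. Away from the axis, its two stream functions are $C^{1,1/2}$ solutions of a system in divergence form in the variables $(r,z)$. This system satisfies the Legendre-Hadamard condition, because the last term in \eqref{eq:split} vanishes when $d$ and $\beta$ are parallel. Near the axis we have $Q_\tau=0$ and $q$ is small, so the potentials of $h'(q)$ are $C^{1,1/2}$ solutions of the strongly elliptic system $\dv F'(\n\Psi)=0$. In both regions, smoothness follows from difference quotients and the Schauder estimates \cite[Chapter 5]{GM}.
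\end{proof}

\section{Toroidal coils, sonic points and further comments}\label{se:comments}

We end by showing that both possibilities left open by Theorem \ref{th:coupled} occur. A poloidal current describes a toroidal coil, and in this case the charge can be arbitrarily large.

\begin{corollary}
Assume that $\rho$ is axisymmetric and $J$ is poloidal. Then \eqref{eq:MBI} has a strictly subsonic solution if and only if $\|J\|_*<1$.
\end{corollary}

\begin{proof}
The system is invariant under orthogonal maps, provided that $B$ and $H$ are transformed as axial vectors. Let $(s,t)\in\Lambda$. By Theorem \ref{th:relaxed}, the solution has the symmetries of its sources, so $H$ is axisymmetric and parallel to $e_\vartheta$. Stokes' theorem on the circles around the axis gives $|H|\le|t|\,\|J\|_*$. By Lemma \ref{le:alg}, $|D\times B|=|E\times H|\le|t|\,\|J\|_*$. Theorem \ref{th:coupled} now shows that $\Lambda$ is open and closed in $\Omega$, whence $\Lambda=\Omega$.
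\end{proof}

\begin{proposition}
There are smooth compactly supported $\rho$ and $J$, with $\|J\|_*<1$, for which \eqref{eq:MBI} has no strictly subsonic solution.
\end{proposition}

\begin{proof}
Cutting off $x_1e^{-|x|^2}$ far from the origin, we get $\phi\in C_c^\infty$ such that $E=-\n\phi$ satisfies $|E|\le1$, with equality only at $x=0$. Let $B\in C_c^\infty$ be divergence free, with $B(0)\ne0$ orthogonal to $E(0)$. Then $\cR>0$ everywhere, and \eqref{eq:lag} defines a smooth compactly supported solution with sources $\rho=\dv D$ and $J=\curl H$. By Lemma \ref{le:alg}, $|H|$ and $|D\times B|$ equal $1$ at the origin and are smaller elsewhere.

Take $\psi\in C_c^\infty$ with $\n\psi(0)=H(0)$. Then $\|H-\eps\n\psi\|_\infty<1$ for small $\eps>0$, so that $\|J\|_*<1$. Our solution is subsonic but not strictly subsonic, and by Theorem \ref{th:relaxed} there is no other subsonic solution.
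\end{proof}

So, unlike in the electrostatic case, the minimizer can touch the constraint even when the sources are smooth.

\begin{remark}
The uniqueness of subsonic weak solutions does not use the regularity of the sources. If $Q$ and $\tilde Q$ are two such solutions, for arbitrary distributions $\rho$ and $J$, the approximation in the proof of Theorem \ref{th:relaxed} gives $\irt(Q-\tilde Q)\cdot(P-\tilde P)\,dx=0$. By \eqref{eq:convex} the integrand is positive wherever $P\ne\tilde P$. In particular, point charges are allowed.
\end{remark}

Two questions remain open. The first is to describe $\Lambda$ in terms of the sources when there is no symmetry. The second is whether \eqref{eq:MBI} has a weak solution, not necessarily subsonic, for every $\rho$ and every $J$ with $\|J\|_*<1$.

\end{document}
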